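\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\vartheta}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Xns}{H^1_{0,\sigma}(\Omega)}
\newcommand{\Xms}{BV(\Omega;\{0,1\})}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}:\ }
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Weak solutions of the Navier--Stokes/Mullins--Sekerka system]
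{A direct existence proof for weak solutions of the
Navier--Stokes/Mullins--Sekerka system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels and R\"oger proved that the Navier--Stokes/Mullins--Sekerka
system has weak solutions for all times, with phase interfaces that
possess a generalized mean curvature. We give a simpler proof of their
theorem. It uses neither Sch\"atzle's theorem on hypersurfaces with
mean curvature given by a Sobolev function nor a locality theorem for
the mean curvature of varifolds. Both are replaced by one elementary
estimate for paraboloids touching the time-discrete interfaces. Only
textbook results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

Consider two viscous, incompressible fluids of density one that fill a
bounded domain $\Omega\subset\R^d$ or the torus $\Omega=\mathbb{T}^d$,
$d=2,3$. At time $t$ they occupy regions $\Omega^\pm(t)$ separated by
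an interface $\Gamma(t)$. Let $n$ be the unit normal pointing into
$\Omega^+(t)$, let $V$ and $H$ be the corresponding normal velocity and
mean curvature, and write $[\cdot]$ for jumps in the direction $n$. In
the model of Abels and R\"oger \cite{AR} the velocity $v$, the pressure
$p$ and the chemical potential $\mu$ solve
\begin{alignat}{2}
 \partial_tv+v\cdot\nabla v-\dive T^\pm(v,p)=0,\quad \dive v=0,\quad
 \Delta\mu&=0&\quad&\text{in }\Omega^\pm(t),\label{eq:1}\\
 -n\cdot[T(v,p)]=\kappa Hn,\quad
 n\cdot v-m[n\cdot\nabla\mu]&=V&&\text{on }\Gamma(t),\label{eq:2}\\
 \mu&=\kappa H&&\text{on }\Gamma(t),\label{eq:3}\\
 v=0,\quad n_\Omega\cdot\nabla\mu&=0&&\text{on }\partial\Omega,
 \label{eq:4}
\end{alignat}
with $[v]=[\mu]=0$ and with given initial velocity and phases. Here
$T^\pm(v,p)=\nu_\pm Dv-pI$, $2Dv=\nabla v+\nabla v^T$, and
$\nu_\pm,\kappa,m$ are positive constants.

For smooth solutions the energy
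$\frac12\|v\|_{L^2}^2+\kappa\Ha(\Gamma(t))$ decreases at the rate
$\int_\Omega(\nu|Dv|^2+m|\nabla\mu|^2)\,dx$. The resulting bounds are
enough to pass to the limit in all equations except the Gibbs--Thomson
law \eqref{eq:3}. There the difficulty is that several sheets of the
approximate interfaces may collapse onto each other, so that area is
lost in the limit.

We prove the following result, which is \cite[Theorem~1.1]{AR}. The
function spaces and the generalized mean curvature are recalled in
Section~\ref{sec:not}.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $T>0$, and let $\Omega$ be a smooth bounded domain
in $\R^d$ or $\mathbb{T}^d$. Put $\Omega_T=\Omega\times(0,T)$,
$\nu(0)=\nu_-$, $\nu(1)=\nu_+$. Given $v_0\in L^2_\sigma(\Omega)$ and
$\chi_0\in\Xms$, there exist
\begin{gather*}
 v\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega)^d),\\
 \chi\in L^\infty(0,T;\Xms),\qquad \mu\in L^2(0,T;H^1(\Omega))
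\end{gather*}
with the following properties. For almost every $t$ the interface
$\partial^*\{\chi(t)=1\}$ has a generalized mean curvature vector
$H(t)\in L^s(|\nabla\chi(t)|)^d$, where $s=4$ if $d=3$ and
$s\in[1,\infty)$ is arbitrary if $d=2$, and
\begin{equation}\label{eq:gt}
 \kappa H(t)=\mu(t)\frac{\nabla\chi(t)}{|\nabla\chi(t)|}\qquad
 \Ha\text{-a.e. on }\partial^*\{\chi(t)=1\}.
\end{equation}
For all $\varphi\in C^\infty([0,T];C^\infty_{0,\sigma}(\Omega))$ and
$\psi\in C^\infty([0,T]\times\overline\Omega)$ that vanish at $t=T$,
\begin{multline}\label{eq:ns}
 \int_{\Omega_T}\big(-v\cdot\partial_t\varphi
 +(v\cdot\nabla v)\cdot\varphi+\nu(\chi)Dv:D\varphi\big)\,d(x,t)
 -\int_\Omega v_0\cdot\varphi(0)\,dx\\
 =\kappa\int_0^T\!\!\int_\Omega H(t)\cdot\varphi(t)\,
 d|\nabla\chi(t)|\,dt,
\end{multline}
\begin{equation}\label{eq:mu}
 \int_{\Omega_T}\chi\big(\partial_t\psi+\dive(\psi v)\big)\,d(x,t)
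 +\int_\Omega\chi_0\psi(0)\,dx
 =m\int_{\Omega_T}\nabla\mu\cdot\nabla\psi\,d(x,t).
\end{equation}
\end{theorem}

\begin{remark}
For the Mullins--Sekerka flow, Luckhaus and Sturzenhecker \cite{LS}
obtained weak solutions under the assumption that no area is lost.
R\"oger \cite{R05} removed this assumption, and \cite{AR} follows his
method. It rests on two deep results. The first is Sch\"atzle's theorem
\cite{S01}, which identifies the mean curvature of the limit varifold
and shows that it vanishes where the multiplicity exceeds one. The
second is the theorem of \cite{R04}, based on \cite{S04}, that this
curvature depends only on the limit phase. The later constructions of
Hensel and Stinson \cite{HS} and of Abels and Poiatti \cite{AP} add
contact angles and a sharp energy inequality, which we do not treat,
and rely on the same two results. We know of no earlier proof of
Theorem~\ref{thm:main} that avoids them.
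\end{remark}

\begin{remark}
The simplification comes from the fact that the time-discrete
interfaces are of class $C^2$. The area formula on these surfaces gives
a lower bound for the set where the limit is touched by paraboloids
(Lemma~\ref{lem:contact}). Steep paraboloids show that the limit has a
second order expansion at almost every point of the phase boundary.
Paraboloids close to this expansion show that its mean curvature is
given by the potential. The expansion depends only on the phase, so
locality comes for free, and a single test field identifies the
curvature of the varifold. No decay of the tilt-excess, no Lipschitz
approximation and no regularity theory for fully nonlinear equations is
needed.

There are also three smaller changes to \cite{AR}. A zeroth order term
in the scheme removes the volume constraint and its Lagrange
multiplier, the velocity step is solved by the Lax--Milgram lemma, and
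Mazur's lemma replaces the truncation argument in time.
\end{remark}

\begin{remark}
Several ideas are taken from earlier work. The scheme is that of
\cite{LS,AR}, up to a relaxation of the volume constraint in the spirit
of \cite{MSS}. The smoothness of the discrete interfaces is well known,
see for instance \cite{FJM}. The use of density bounds and trace
inequalities, and the idea of applying a maximum principle to the
uppermost and lowermost sheets, are due to Sch\"atzle \cite{S01}.
Proposition~\ref{prop:geo} is a special case of the results of
\cite{S01,S04,R04}, and only its proof is new. Lemma~\ref{lem:contact}
is a form of the Alexandrov--Bakelman--Pucci estimate with sliding
paraboloids, as in Savin \cite{Sav}. Santilli \cite{San} used such
contact sets to prove second order rectifiability for bounded mean
curvature, see also \cite{KS} and, for general integral varifolds,
\cite{Men}. Evaluating a weak Laplacian at a point with a Taylor
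expansion is a classical device, used on varifolds in \cite{Gau}.
\end{remark}

Section~\ref{sec:not} fixes the notation and states the results that we
quote. The approximations are constructed in Section~\ref{sec:td}, and
Section~\ref{sec:limit} contains the passage to the limit.

\section{Notation and Preliminaries}\label{sec:not}

We write $A:B=\tr(A^TB)$, $a_+=\max(a,0)$ and
$\partial^\pm_{t,h}f=\pm(f(\cdot\pm h)-f)/h$. On the torus all
conditions on $\partial\Omega$ are void, and local arguments are
carried out in periodic coordinates. The exponent $s$ is always as in
Theorem~\ref{thm:main}.

\subsection{Sets of finite perimeter and varifolds}
If $\chi_E\in BV(\Omega)$, then $|\nabla\chi_E|=\Ha\lfloor\partial^*E$,
and $n=\nabla\chi_E/|\nabla\chi_E|$ is the inner normal. At every
$x_0\in\partial^*E$ the blow-ups of $E$ converge to the half-space
$\{x\cdot n(x_0)>0\}$, and those of $|\nabla\chi_E|$ converge to
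$\Ha\lfloor n(x_0)^\perp$ \cite[Section~5.7]{EG}.

We identify an integral $(d-1)$-varifold with its weight
$\vf=\theta\Ha\lfloor R$, where $R$ is countably rectifiable and
$\theta$ takes values in $\N$. At $\vf$-almost every $x$ the blow-ups
of $\vf$ converge to $\theta(x)\Ha$ restricted to a plane, the tangent
plane \cite[\S11]{Sim}. Let $P(x)$ be the orthogonal projection onto
it. The varifold has weak mean curvature vector $H_\vf$ if
\[
 \delta\vf(\eta):=\int P:\nabla\eta\,d\vf=-\int H_\vf\cdot\eta\,d\vf
 \qquad\text{for all }\eta\in C_0^\infty(\Omega)^d.
\]
The following notion from \cite{R04} is the one used in \cite{AR}.

\begin{definition}\label{def:mc}
Let $\chi_E\in BV(\Omega)$. Suppose that $\vf$ is an integral
$(d-1)$-varifold in $\Omega$ with $\partial^*E\subset\spt\vf$ and
$H_\vf\in L^p_{\rm loc}(\vf)$ for some $p>d-1$, $p\ge2$. Then
$H_\vf|_{\partial^*E}$ is called the generalized mean curvature vector
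of $\partial^*E$.
\end{definition}

By \cite{R04} it does not depend on $\vf$. We will not use this fact.

\subsection{Function spaces}
The space $C^\infty_{0,\sigma}(\Omega)$ consists of the divergence-free
fields in $C_0^\infty(\Omega)^d$, its closure in $L^2$ is
$L^2_\sigma(\Omega)$, and $\Xns=H^1_0(\Omega)^d\cap L^2_\sigma(\Omega)$.
On $\Xns$ we have $2\|Dv\|_{L^2}^2=\|\nabla v\|_{L^2}^2$. As usual,
measurability of $BV$-valued maps is meant in the weak-$*$ sense.
Functions in $H^1(\Omega)$ are identified with their precise
representatives. These are defined $\Ha$-almost everywhere, and
convergence in $H^1$ implies convergence $\Ha$-almost everywhere along
a subsequence \cite[Sections~4.7, 4.8]{EG}.

\subsection{Classical results}
Besides standard measure theory and linear elliptic theory we use four
theorems.

\smallskip\noindent
(A) \emph{Regularity of almost minimizers}
\cite[Theorems~21.8, 28.1]{Mag}. Let $d\le7$ and
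$\chi_E\in BV(\Omega)$. Suppose that for each ball $B\Subset\Omega$
there is $L$ such that
$|\nabla\chi_E|(B)\le|\nabla\chi_F|(B)+L|E\triangle F|$ whenever
$E\triangle F\Subset B$. Then, after a change on a null set, $E$ is
open and is locally in $\Omega$ the subgraph of a $C^{1,\alpha}$
function near each boundary point, for some $\alpha>0$.

\smallskip\noindent
(B) \emph{Allard's compactness theorem} \cite[42.7, 42.8]{Sim}. Let
$\vf_k$ be integral varifolds in $\Omega$ with $\vf_k(\Omega)\le C$ and
$|\delta\vf_k(\eta)|\le C\sup|\eta|$. Then a subsequence converges to
an integral varifold $\vf$. In particular $\vf_k\to\vf$ as Radon
measures and $\delta\vf_k(\eta)\to\delta\vf(\eta)$.

\smallskip\noindent
(C) \emph{Alexandrov's theorem} \cite[Section~6.4]{EG}. A convex
function on $\R^{d-1}$ has a second order Taylor expansion at almost
every point.

\smallskip\noindent
(D) \emph{The Meyers--Ziemer inequality} \cite[Theorem~5.12.4]{Zie},
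combined with an extension operator. If a Radon measure $\vf$ on
$\Omega$ satisfies
\begin{equation}\label{eq:growth}
 \vf(B_r(x))\le C_0r^{d-1}\qquad
 \text{for all }x\in\overline\Omega,\ r>0,
\end{equation}
then $\int|f|\,d\vf\le C(\Omega,C_0)\|f\|_{W^{1,1}(\Omega)}$ for all
$f\in C^1(\overline\Omega)$.

\smallskip
Applied to $|f|^p$ with $p\ge2$, (D) gives
$\int|f|^p\,d\vf\le C\|f\|_{L^{2p-2}}^{p-1}\|f\|_{H^1}$. By Sobolev
embedding and density, \eqref{eq:growth} therefore implies
\begin{equation}\label{eq:trace}
 \|f\|_{L^s(\vf)}\le C\|f\|_{H^1(\Omega)},\qquad
 \|f\|_{L^2(\vf)}^2\le C\|f\|_{L^2(\Omega)}\|f\|_{H^1(\Omega)}
\end{equation}
for all $f\in H^1(\Omega)$. If $|\nabla\chi_E|$ satisfies
\eqref{eq:growth}, then by density also
\begin{equation}\label{eq:gauss}
 \int_E\dive(f\eta)\,dx=-\int f\,n\cdot\eta\,d|\nabla\chi_E|,
 \qquad f\in H^1(\Omega),\ \eta\in C_0^\infty(\Omega)^d.
\end{equation}

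\section{The time-discrete problem}\label{sec:td}

We call $(E,w)$ a \emph{regular pair} if $w\in H^1(\Omega)$ is
continuous in $\Omega$, if $E\subset\Omega$ is open and lies locally on
one side of the $C^2$-hypersurface $\Gamma=\partial E\cap\Omega$, and
if $\vf=\Ha\lfloor\Gamma$ is finite and satisfies
\begin{equation}\label{eq:pair}
 \int P:\nabla\eta\,d\vf=\int_E\dive(w\eta)\,dx
\end{equation}
for all $\eta\in C^\infty(\overline\Omega)^d$ with
$\eta\cdot n_\Omega=0$ on $\partial\Omega$. Wherever
$E=\{(y,z)\in\R^{d-1}\times\R:z<g(y)\}$, this means that
\begin{equation}\label{eq:graph}
 -A(\nabla g):\nabla^2g=w,\qquad
 A(p)=\frac1{\sqrt{1+|p|^2}}\Big(I-\frac{p\otimes p}{1+|p|^2}\Big).
\end{equation}
With $(E,w)$ also $(\Omega\setminus\overline E,-w)$ is a regular pair.

Let $h=T/N$ with $N\in\N$. Choose $v_0^h\in\Xns$ with $v_0^h\to v_0$ in
$L^2$ as $h\to0$, and equip $H^1(\Omega)$ with the scalar product
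\[
 (f,g)_h=\int_\Omega(\nabla f\cdot\nabla g+hfg)\,dx
\]
and the corresponding norm $\|\cdot\|_h$. This section is devoted to
the following statement.

\begin{proposition}\label{prop:td}
For small $h$ there are functions $v^h$, $\chi^h$, $\mu^h$ of
$t\in(0,T]$ with values in $\Xns$, $\Xms$, $H^1(\Omega)$, constant on
each interval $((j-1)h,jh]$, with the following properties. Put
$v^h=v^h_0$ and $\chi^h=\chi_0$ on $(-h,0]$. For every $t\in(0,T]$,
$(\{\chi^h(t)=1\},\mu^h(t)/\kappa)$ is a regular pair, and
\begin{multline}\label{eq:td-ns}
 \int_\Omega\Big(\big(\partial^-_{t,h}v^h
 +v^h(t-h)\cdot\nabla v^h\big)\cdot\varphi
 +\nu(\chi^h)Dv^h:D\varphi\Big)dx\\
 =-\int_\Omega\chi^h\nabla\mu^h\cdot\varphi\,dx,
\end{multline}
\begin{equation}\label{eq:td-mu}
 \int_\Omega\big(\partial^-_{t,h}\chi^h\,\xi
 -(\chi^hv^h)(t-h)\cdot\nabla\xi\big)\,dx=-m(\mu^h,\xi)_h
\end{equation}
for all $\varphi\in\Xns$, $\xi\in H^1(\Omega)$. With $C$ independent of
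$h$,
\begin{equation}\label{eq:td-est}
 \sup_t\big(\|v^h(t)\|_{L^2}+|\nabla\chi^h(t)|(\Omega)\big)
 +\int_0^T\big(\|v^h\|_{H^1}^2+\|\mu^h\|_{H^1}^2\big)\,dt\le C.
\end{equation}
\end{proposition}

We begin with one step of the Mullins--Sekerka part.

\begin{lemma}\label{lem:ms}
Given $\tilde\chi\in\Xms$ and $\tilde v\in\Xns$, there is a regular
pair $(E,\mu/\kappa)$ such that $\chi=\chi_E$ satisfies
\begin{gather}
 m(\mu,\xi)_h=\int_\Omega\Big(\tilde\chi\tilde v\cdot\nabla\xi
 -\frac{\chi-\tilde\chi}h\,\xi\Big)dx\qquad
 \text{for all }\xi\in H^1(\Omega),\label{eq:pot}\\
 \kappa|\nabla\chi|(\Omega)+\frac{mh}2\|\mu\|_h^2\le
 \kappa|\nabla\tilde\chi|(\Omega)+\frac h{2m}\|\tilde v\|_{L^2}^2.
 \label{eq:ms-est}
\end{gather}
\end{lemma}

\begin{proof}
For any $\chi\in\Xms$, equation \eqref{eq:pot} has a unique solution
$\mu[\chi]$. By the embedding $H^1\subset L^6$,
\begin{equation}\label{eq:cont}
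 \|\mu[\chi_F]-\mu[\chi_E]\|_h\le C_h|E\triangle F|^{5/6}.
\end{equation}
Hence $\kappa|\nabla\chi|(\Omega)+\frac{mh}2\|\mu[\chi]\|_h^2$ has a
minimizer $\chi=\chi_E$ in $\Xms$. Put $\mu=\mu[\chi]$. Comparison with
$\tilde\chi$ gives \eqref{eq:ms-est}, because
$m\|\mu[\tilde\chi]\|_h\le\|\tilde v\|_{L^2}$. Next we compare with an
arbitrary $\chi_F$ and expand the square. Since
$mh(\mu,\mu[\chi_F]-\mu)_h=\int_E\mu-\int_F\mu$, we obtain from
\eqref{eq:cont} that
\begin{equation}\label{eq:min}
 \kappa|\nabla\chi_E|(\Omega)-\int_E\mu\,dx\le
 \kappa|\nabla\chi_F|(\Omega)-\int_F\mu\,dx+C_h|E\triangle F|^{5/3}.
\end{equation}
Let $F$ be the image of $E$ at time $\tau$ under the flow of a smooth
field $\eta$ tangent to $\partial\Omega$. Then
$|E\triangle F|=O(|\tau|)$, so the last term in \eqref{eq:min} is
$o(\tau)$. Differentiation at $\tau=0$ yields \eqref{eq:pair} with
$w=\mu/\kappa$ and $\vf=|\nabla\chi_E|$.

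As $\tilde\chi\tilde v\in L^6$, interior $L^p$-estimates for
\eqref{eq:pot} give $\mu\in W^{1,6}_{\rm loc}\subset C^{0,1/2}_{\rm loc}$.
Thus \eqref{eq:min} implies the hypothesis of (A), and $E$ is locally
the subgraph of some $g\in C^{1,\alpha}$. By \eqref{eq:pair}, $g$ is a
weak solution of $-\dive(\nabla g/\sqrt{1+|\nabla g|^2})=w(y,g(y))$.
Difference quotients give $g\in H^2_{\rm loc}$. Then \eqref{eq:graph}
is a linear equation with H\"older continuous coefficients and
right-hand side, and $g\in C^2$ by \cite[Theorem~9.19]{GT}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:td}]
Let $m_0=\int_\Omega\chi_0\,dx$, and denote the values at time $jh$ by
$v^j,\chi^j,\mu^j$. If $0<m_0<|\Omega|$, we obtain $\chi^j,\mu^j$ from
Lemma~\ref{lem:ms} with $\tilde\chi=\chi^{j-1}$, $\tilde v=v^{j-1}$. If
$m_0\in\{0,|\Omega|\}$, we put $\chi^j=\chi_0$ and $\mu^j=0$, for which
the conclusions of the lemma hold as well. Equation \eqref{eq:td-ns} is
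linear in $v^j$, and its convective term vanishes for $\varphi=v^j$. So
it has a solution by the Lax--Milgram lemma, and
\[
 \frac12\|v^j\|_{L^2}^2+h\int_\Omega\nu(\chi^j)|Dv^j|^2dx\le
 \frac12\|v^{j-1}\|_{L^2}^2+\frac{mh}4\|\mu^j\|_h^2
 +\frac hm\|v^j\|_{L^2}^2.
\]
Adding \eqref{eq:ms-est}, we find for
$e_j=\frac12\|v^j\|_{L^2}^2+\kappa|\nabla\chi^j|(\Omega)$ that
\[
 \Big(1-\frac{2h}m\Big)e_j+h\int_\Omega\nu(\chi^j)|Dv^j|^2dx
 +\frac{mh}4\|\mu^j\|_h^2\le\Big(1+\frac hm\Big)e_{j-1}.
\]
For $h\le m/4$, iteration gives \eqref{eq:td-est} with $\|\mu^h\|_h$ in
place of $\|\mu^h\|_{H^1}$.

It remains to bound the mean value $\bar\mu^j$ of $\mu^j$ when
$0<m_0<|\Omega|$. Taking $\xi=1$ in \eqref{eq:td-mu} shows that
$|\int\chi^j\,dx-m_0|\le mh\|\mu^h\|_{L^1(\Omega_T)}\le C\sqrt h$. For
small $h$, all $\chi^j$ therefore lie in a fixed $L^1$-compact set of
nonconstant characteristic functions. For each $\chi$ in this set there
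is $\eta\in C_0^\infty(\Omega)^d$ with $\int\chi\dive\eta\,dx>1$. This
condition is open in $L^1$, so finitely many fields $\eta$ suffice.
Using the appropriate one in \eqref{eq:pair}, we get
\[
 |\bar\mu^j|\le\Big|\kappa\int P:\nabla\eta\,d|\nabla\chi^j|
 -\int_\Omega\chi^j\dive\big((\mu^j-\bar\mu^j)\eta\big)dx\Big|
 \le C\big(1+\|\nabla\mu^j\|_{L^2}\big)
\]
by Poincar\'e's inequality. This proves \eqref{eq:td-est}.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Convergence in \eqref{eq:td-ns} and \eqref{eq:td-mu}}

\begin{proposition}\label{prop:bulk}
There are $v,\chi,\mu$ in the spaces of Theorem~\ref{thm:main} such
that, along a sequence $h\to0$, $\chi^h(t)\to\chi(t)$ in $L^1(\Omega)$
for every $t$ and $\mu^h\wto\mu$ in $L^2(0,T;H^1(\Omega))$. They
satisfy \eqref{eq:mu}, and they satisfy \eqref{eq:ns} with the
right-hand side replaced by
$-\int_{\Omega_T}\chi\nabla\mu\cdot\varphi\,d(x,t)$.
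\end{proposition}

\begin{proof}
Fix $\varphi\in C^\infty_{0,\sigma}(\Omega)$ and
$\xi\in C^\infty(\overline\Omega)$. By
\eqref{eq:td-ns}--\eqref{eq:td-est}, the functions
$\int v^h(t)\cdot\varphi\,dx$ and $\int\chi^h(t)\xi\,dx$ change by at
most $C(|t-t'|+h)^{1/2}$ between $t$ and $t'$. The Arzel\`a--Ascoli
argument gives a sequence along which $v^h(t)\wto v(t)$ and
$\chi^h(t)\wto\chi(t)$ in $L^2(\Omega)$ for every $t$. The $BV$-bound
yields $\chi^h(t)\to\chi(t)$ in $L^1(\Omega)$. We may also assume that
$v^h\wto v$ and $\mu^h\wto\mu$ in $L^2(0,T;H^1)$. Since
$v^h(t)\to v(t)$ in $(H^1)^*$, Ehrling's inequality
$\|u\|_{L^2}^2\le\eps\|u\|_{H^1}^2+C_\eps\|u\|_{(H^1)^*}^2$ and
dominated convergence show that $v^h\to v$ in $L^2(\Omega_T)$. Thus
$v^h,\chi^h$ and their time shifts by $h$ converge strongly in
$L^2(\Omega_T)$.

Now insert test functions as in Theorem~\ref{thm:main}, extended by
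zero for $t>T$, into \eqref{eq:td-ns} and \eqref{eq:td-mu}, and
integrate in time. We have
\[
 \int_{\Omega_T}\partial^-_{t,h}v^h\cdot\varphi
 =-\int_{\Omega_T}v^h\cdot\partial^+_{t,h}\varphi
 -\frac1h\int_0^h\!\!\int_\Omega v_0^h\cdot\varphi,
\]
and likewise for $\chi^h$. Every term contains at most one factor that
converges only weakly, and $h\int_{\Omega_T}\mu^h\psi\to0$. So we can
pass to the limit.
\end{proof}

\subsection{Convergence in the Gibbs--Thomson law at a fixed time}

\begin{proposition}\label{prop:geo}
Let $(E_k,w_k)$ be regular pairs with boundaries $\Gamma_k$ such that
\begin{equation}\label{eq:Lambda}
 \Ha(\Gamma_k)+\|w_k\|_{H^1(\Omega)}\le\Lambda,
\end{equation}
$\chi_{E_k}\to\chi_E$ in $L^1(\Omega)$, and $w_k\wto w$ in
$H^1(\Omega)$. Then:
\begin{enumerate}
\item[(i)] $|\nabla\chi_E|$ satisfies \eqref{eq:growth}, and
 $\partial^*E$ has the generalized mean curvature vector
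 $wn\in L^s(|\nabla\chi_E|)^d$.
\item[(ii)] Up to an $\Ha$-null set, $w|_{\partial^*E}$ is determined
 by $E$ alone.
\end{enumerate}
\end{proposition}

Throughout this subsection we make the assumptions of the proposition
and put $\vf_k=\Ha\lfloor\Gamma_k$. Constants $c,C,r_0>0$ depend only
on $\Omega$ and $\Lambda$. We first derive density bounds from the
monotonicity formula, used up to the boundary as in \cite{GJ}.

\begin{lemma}\label{lem:dens}
The measures $\vf_k$ satisfy \eqref{eq:growth} uniformly in $k$.
Moreover $\vf_k(B_r(x))\ge cr^{d-1}$ for $x\in\Gamma_k$ and
$r\le\min(r_0,\dist(x,\partial\Omega))$.
\end{lemma}

\begin{proof}
Fix a small $r_1>0$ and a point of $\overline\Omega$, which we take as
the origin. If $0\in\Omega$, put $X(x)=x$ and
$\rho=\min(r_1,\dist(0,\partial\Omega))$. If $0\in\partial\Omega$, put
$X=x-(x\cdot\nabla b-b)\nabla b$ and $\rho=r_1$, where $b$ is the
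signed distance to $\partial\Omega$. In both cases $X$ is tangent to
$\partial\Omega$ in $B_\rho$, $|X-x|\le C|x|^2$ and
$|\nabla X-I|\le C|x|$.

Let $\gamma$ be smooth and nonincreasing with $\gamma=1$ on
$[0,\frac12]$ and $\gamma=0$ on $[1,\infty)$. For $r\le\rho$ put
$\Phi(r)=\int\gamma(|x|/r)\,d\vf_k$ and $\eta=\gamma(|x|/r)X$. Then
$P:\nabla\eta\ge(d-1-Cr)\gamma+(1+Cr)\frac{|x|}r\gamma'$. By
\eqref{eq:pair}, H\"older's inequality and $H^1\subset L^6$,
\[
 (d-1-Cr)\Phi-(1+Cr)r\Phi'\le
 C\int_{B_r\cap\Omega}(r|\nabla w_k|+|w_k|)\,dx\le Cr^{d-1/2}.
\]
Hence $J(r)=e^{C_1r}r^{1-d}\Phi(r)+C_2\sqrt r$ is nondecreasing on
$(0,\rho]$ for suitable constants $C_1,C_2$. If $0\in\Gamma_k$, then
$J(0+)\ge c$, which gives the lower bound.

For $0\in\partial\Omega$, the upper bound follows from
$J(r)\le J(r_1)\le C$ and $\vf_k(\Omega)\le\Lambda$. For $0\in\Omega$
and $r\ge\rho/2$, either $r\ge r_1/2$ or $B_r$ lies in a ball of radius
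$3r$ centered on $\partial\Omega$, so the upper bound holds again. In
particular $J(\rho)\le C$, and monotonicity covers $r<\rho/2$.
\end{proof}

\subsubsection*{The limit varifold}
By Lemma~\ref{lem:dens} and \eqref{eq:trace}, the mean curvatures $w_k$
are bounded in $L^2(\vf_k)$. By (B), a subsequence of $\vf_k$ converges
to an integral varifold $\vf$ in $\Omega$, and we restrict to this
subsequence. Let $M=\spt\vf\subset\Omega$. The measure $\vf$ satisfies
\eqref{eq:growth}, and $|\nabla\chi_E|\le\vf$ by lower semicontinuity.
In particular $\partial^*E\subset M$, and $\vf$ has the same null sets
in $\partial^*E$ as $\Ha$. Passing to the limit in \eqref{eq:pair} and
using \eqref{eq:gauss}, we obtain
$\delta\vf(\eta)=-\int w\,n\cdot\eta\,d|\nabla\chi_E|$. Hence
\begin{equation}\label{eq:Htheta}
 H_\vf=\theta^{-1}wn\ \text{ on }\partial^*E,\qquad
 H_\vf=0\ \text{ elsewhere},
\end{equation}
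and $w,H_\vf\in L^s(\vf)$ by \eqref{eq:trace}. So $\vf$ is admissible
in Definition~\ref{def:mc}. Our task is to remove the factor
$\theta^{-1}$ and to prove (ii).

We note two facts about the convergence. First, every point of $M$ is a
limit of points $x_k\in\Gamma_k$. Conversely, by the lower density
bound, every cluster point in $\Omega$ of points $x_k\in\Gamma_k$
belongs to $M$. The lower density bound passes to $\vf$ at all points
of $M$, with a smaller constant.

Second, let $K_k,K$ be compact subsets of a fixed compact set in
$\Omega$, and suppose that $K$ contains all cluster points of sequences
$x_k\in K_k$. Then for every $\beta\in\R$,
\begin{equation}\label{eq:usc}
 \limsup_{k\to\infty}\int_{K_k}(w_k+\beta)_+^{d-1}\,d\vf_k
 \le\int_K(w+\beta)_+^{d-1}\,d\vf.
\end{equation}
Indeed, this follows from $\vf_k\to\vf$ if $w_k$ and $w$ are replaced
by one function $f\in C^\infty(\overline\Omega)$. Since $d-1\le2$, the
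error is controlled by $\|w-f\|_{L^2(\vf)}$ and
$\limsup_k\|w_k-f\|_{L^2(\vf_k)}$. Both tend to zero as $f\to w$ in
$H^1$, by \eqref{eq:trace} and because $w_k\to w$ in $L^2(\Omega)$.

\subsubsection*{Good points}
We call $x_0\in\partial^*E$ \emph{good} if $\vf$ has a tangent plane at
$x_0$ and if $x_0$ is a Lebesgue point with respect to $\vf$ of $P$, of
$H_\vf$ and, in the $L^2$-sense, of $w$. Almost all points of
$\partial^*E$ are good. As $|\nabla\chi_E|\le\vf$, the tangent plane is
$n(x_0)^\perp$. \emph{Adapted coordinates}
$x=(y,z)\in\R^{d-1}\times\R$ are Euclidean coordinates with $x_0=0$ and
$n(x_0)=(0,-1)$. In these let $Z_r=\{|y|\le r,\ |z|\le r\}$. Then
\begin{equation}\label{eq:flat}
 \sup\{|z|:(y,z)\in M\cap Z_r\}=o(r)\qquad\text{as }r\to0,
\end{equation}
since otherwise the lower density bound would leave mass off the
tangent plane in the blow-up.

Fix a small $r$ and let $k$ be large. The two connected sets
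$Z_r\cap\{\pm z\ge r/2\}$ do not meet $M$, hence do not meet
$\Gamma_k$. Since $E$ blows up to $\{z<0\}$ and
$\chi_{E_k}\to\chi_E$, it follows that
\begin{equation}\label{eq:caps}
 Z_r\cap\{z\le-r/2\}\subset E_k,\qquad
 Z_r\cap\{z\ge r/2\}\subset\Omega\setminus\overline{E_k}.
\end{equation}
Consequently each vertical segment $\{y\}\times[-r,r]$ in $Z_r$ meets
$\Gamma_k$, and therefore also $M$. However many sheets $\Gamma_k$ has,
the uppermost one has $E_k$ below it. This is what the next lemma
exploits.

\begin{lemma}\label{lem:contact}
Use adapted coordinates at a good point, and let $r$ be so small that
\eqref{eq:caps} holds for large $k$. Let $q$ be a quadratic form on
$\R^{d-1}$ and $a>0$, and assume that
\begin{gather}
 |z-q(y)|<ar^2/16\quad\text{on }M\cap Z_r,\label{eq:A}\\
 |p|\le1\ \text{ and }\ A(p):\nabla^2q\le\Delta q+a\quad
 \text{whenever }|p|\le r(|\nabla^2q|+a).\label{eq:B}
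\end{gather}
Let $K$ be the set of points at which one of the functions
\[
 \psi_\xi(y,z)=z-q(y)-\frac a2|y-\xi|^2,\qquad|\xi|\le r/2,
\]
attains its maximum over $M\cap Z_r$. Then each such maximum point is
interior to $Z_r$ and satisfies $|y-\xi|<r/2$, and
\begin{equation}\label{eq:abp}
 (ar)^{d-1}\le C\int_K(w+\Delta q+3a)_+^{d-1}\,d\vf.
\end{equation}
\end{lemma}

\begin{proof}
For large $k$, \eqref{eq:A} also holds on $\Gamma_k\cap Z_r$. Define
$K_k$ like $K$, with $\Gamma_k$ in place of $M$. On either set we have
$\psi_\xi>-ar^2/16$ at a point with $y=\xi$, and $\psi_\xi<-ar^2/16$ at
all points with $|y-\xi|\ge r/2$. So maximum points satisfy
$|y-\xi|<r/2$ and are interior to $Z_r$. In particular, a maximum point
of $\psi_\xi$ on $M\cap Z_r$ is a limit of points of
$\Gamma_k\cap Z_r$. This implies that all cluster points of sequences
$x_k\in K_k$ lie in $K$.

Let $x=(y,z)$ maximize $\psi_\xi$ on $\Gamma_k\cap Z_r$. Then
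$\nabla\psi_\xi(x)$ is normal to $\Gamma_k$, so $\Gamma_k$ is near $x$
the graph of a $C^2$-function $g$. No point of $\Gamma_k\cap Z_r$ lies
vertically above $x$. By \eqref{eq:caps}, $E_k$ is therefore locally
the subgraph of $g$, and \eqref{eq:graph} applies. Maximality gives
\[
 \nabla g(y)=\nabla q(y)+a(y-\xi),\qquad
 Q:=aI+\nabla^2q-\nabla^2g(y)\ge0.
\]
Thus $p=\nabla g(y)$ is as in \eqref{eq:B}. In particular
$\frac13I\le A(p)\le I$, and
\[
 \tfrac13\tr Q\le A(p):Q=a\tr A(p)+A(p):\nabla^2q+w_k(x)
 \le w_k(x)+\Delta q+3a.
\]
The map $x\mapsto y+a^{-1}(\nabla q(y)-\nabla g(y))$ is well defined
and of class $C^1$ on a neighborhood of $K_k$ in $\Gamma_k$, and the
image of $K_k$ covers $\{|\xi|\le r/2\}$. Its derivative with respect
to $y$ is $Q/a$, so on $K_k$ its Jacobian is at most
$\det(Q/a)\le(\tr Q/a)^{d-1}$. The area formula yields
\[
 (ar)^{d-1}\le C\int_{K_k}(w_k+\Delta q+3a)_+^{d-1}\,d\vf_k,
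\]
and \eqref{eq:abp} follows from \eqref{eq:usc}.
\end{proof}

The lemma also applies to the pairs
$(\Omega\setminus\overline{E_k},-w_k)$. This leaves $\vf$, $M$ and the
good points unchanged, and it reverses the signs of $n$, $z$ and $w$.
We refer to this as \emph{passing to complements}.

\begin{lemma}\label{lem:taylor}
At $\Ha$-almost every good point there is a quadratic form $q$ such
that, in adapted coordinates,
\begin{equation}\label{eq:taylor}
 z=q(y)+o(|x|^2)\qquad\text{as }x=(y,z)\to0\text{ in }M.
\end{equation}
\end{lemma}

\begin{proof}
\step{1} For a unit vector $e$, let $T_e$ be the set of $x\in M$ for
which there is $\omega\in\R^d$ with $\omega\cdot e>0$ and
$B_{|\omega|}(x+\omega)\cap M=\emptyset$. It is a countable union of
compact sets. We claim that almost every $x_0\in\partial^*E$ with
$n(x_0)\cdot e\neq0$ lies in $T_e$.

Let $x_0$ be good. Passing to complements if necessary, we assume
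$\delta:=-n(x_0)\cdot e>0$. By \eqref{eq:flat},
Lemma~\ref{lem:contact} applies for all small $r$ with $q=0$ and
$a=\delta/r$. At a point $x\in K$, a small ball tangent from above to
the level set of $\psi_\xi$ does not meet $M$. Its center lies in the
direction $\nabla\psi_\xi(x)=(a(\xi-y),1)$, and
$\nabla\psi_\xi(x)\cdot e\ge\delta-ar/2>0$. Hence $K\subset T_e$, and
\eqref{eq:abp} gives
\[
 \delta^{d-1}\le C\int_{Z_r}|w|^{d-1}\,d\vf
 +C\delta^{d-1}r^{1-d}\,\vf(T_e\cap Z_r).
\]
The integral tends to zero with $r$. In view of \eqref{eq:growth}, the
density of $T_e$ at $x_0$ with respect to $\vf$ is therefore not zero.
By the Lebesgue--Besicovitch theorem this density is zero at
$\vf$-almost every point outside $T_e$. This proves the claim.

\step{2} Let $e$ be one of the $d$ standard basis vectors. In this step
we write $x=(y,z)$ with $z=x\cdot e$. Take $j\in\N$ and a ball
$U\Subset\Omega$ with rational center and radius. Let $u^+$ be the
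infimum of those functions
\[
 y\mapsto z_0+p\cdot(y-y_0)+j|y-y_0|^2,\qquad(y_0,z_0)\in U,\ |p|\le j,
\]
whose graphs lie above $M\cap U$. Define $u^-$ in the same way as a
supremum, with $-j|y-y_0|^2$ and graphs below $M\cap U$. We only
consider $(U,j)$ for which both families are nonempty. Then $u^\pm$ are
finite, $u^+-j|y|^2$ is concave, $u^-+j|y|^2$ is convex, and
\begin{equation}\label{eq:squeeze}
 u^-(y)\le z\le u^+(y)\qquad\text{for }(y,z)\in M\cap U.
\end{equation}
Put $S=\{(y,z)\in M\cap U:u^-(y)=u^+(y)\}$. A ball touching $M$ from
above can be replaced locally by a paraboloid, and likewise from below.
So the countably many sets $S$ cover $T_e\cap T_{-e}$. As $e$ varies,
they cover almost all of $\partial^*E$ by Step~1.

By (C), at almost every point of the projection of $S$ to $\R^{d-1}$
both $u^+$ and $u^-$ have second order expansions, and the projection
has density one. At such a point the two Taylor polynomials coincide.
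The exceptional points correspond to an $\Ha$-null subset of $S$,
because $S$ lies on the locally Lipschitz graph of $u^+$. Let $f$ be
$z$ minus the common Taylor polynomial. By \eqref{eq:squeeze} we have
found, for almost every $x_0\in\partial^*E$, a polynomial $f$ with
$\nabla f(x_0)\ne0$ and $f=o(|x-x_0|^2)$ on $M$.

\step{3} Let such a point be good, and return to adapted coordinates.
Since $M$ meets all vertical segments in $Z_r$, \eqref{eq:flat} shows
that $\nabla_yf(0)=0$. After normalization $f=z+f_2(y,z)$ with a
quadratic form $f_2$. On $M$ we get $z=O(|x|^2)$, and hence
\eqref{eq:taylor} holds with $q(y)=-f_2(y,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geo}]
Fix a good point at which \eqref{eq:taylor} holds, and use adapted
coordinates.

\step{1} We show that $w(0)=-\Delta q$. Let $a>0$. Conditions
\eqref{eq:A} and \eqref{eq:B} hold for all small $r$, by
\eqref{eq:taylor} and because $A(0)=I$. If $w(0)+\Delta q+3a\le0$, then
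\eqref{eq:abp} gives
\[
 a^{d-1}\le Cr^{1-d}\int_{Z_r}|w-w(0)|^{d-1}\,d\vf\to0
 \qquad\text{as }r\to0,
\]
which is absurd. As $a$ is arbitrary, $w(0)+\Delta q\ge0$. Passing to
complements replaces $w,q$ by $-w,-q$ and gives the reverse inequality.

This proves (ii). Indeed, by the blow-up of $|\nabla\chi_E|$, for every
$y\in\R^{d-1}$ there are $x_r=(y_r,z_r)\in\partial^*E\subset M$ with
$x_r/r\to(y,0)$ as $r\to0$. Then $q(y)=\lim z_r/r^2$, so $q$ is
determined by $E$.

\step{2} We show that $H_\vf(0)\cdot n(0)=-\Delta q$. Put $f=z-q(y)$
and $\phi=\gamma(|x|/r)$, with $\gamma$ as in Lemma~\ref{lem:dens}. In
the first variation of $\vf$ in the direction
$\eta=\phi\nabla f-f\nabla\phi$, the terms $P\nabla\phi\cdot\nabla f$
cancel. Therefore
\[
 \int\phi\,\big(P:\nabla^2f+H_\vf\cdot\nabla f\big)\,d\vf
 =\int f\,\big(P:\nabla^2\phi+H_\vf\cdot\nabla\phi\big)\,d\vf.
\]
The right-hand side is $o(r^{d-1})$, because $f=o(r^2)$ on $M\cap B_r$
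and $\int_{B_r}(1+|H_\vf|)\,d\vf=O(r^{d-1})$. We divide by
$\int\phi\,d\vf\ge cr^{d-1}$ and let $r\to0$. Since $0$ is a Lebesgue
point of $P$ and $H_\vf$, and $\nabla f(0)=-n(0)$, this yields
$-\Delta q-H_\vf(0)\cdot n(0)=0$.

By \eqref{eq:Htheta}, $H_\vf$ is parallel to $n$. The two steps thus
give $H_\vf=wn$ almost everywhere on $\partial^*E$, which proves (i).
\end{proof}

\subsection{Identification of the chemical potential}
It remains to pass from weak limits at a fixed time to the weak limit
in space and time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v,\chi,\mu$ be as in Proposition~\ref{prop:bulk}, and denote the
potentials along the chosen sequence by $\mu_k$. By Mazur's lemma there
are finite convex combinations $\sum_{k\ge j}\lambda_{jk}\mu_k$ that
converge to $\mu$ in $L^2(0,T;H^1(\Omega))$ as $j\to\infty$. Passing to
a subsequence, and using Fatou's lemma with \eqref{eq:td-est}, we have
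for almost every $t$
\begin{equation}\label{eq:mazur}
 \sum_{k\ge j}\lambda_{jk}\mu_k(t)\to\mu(t)\ \text{ in }H^1(\Omega),
 \qquad
 \liminf_{j\to\infty}\sum_{k\ge j}\lambda_{jk}\|\mu_k(t)\|_{H^1}^2
 <\infty.
\end{equation}
Fix such a $t$ and put $E=\{\chi(t)=1\}$. By \eqref{eq:mazur}, some
subsequence of $\mu_k(t)$ is bounded and has a weak limit $\kappa w$ in
$H^1(\Omega)$. By Proposition~\ref{prop:geo}(i), $\partial^*E$ has the
generalized mean curvature vector $H(t)=wn\in L^s(|\nabla\chi_E|)^d$.

For $g\in L^2(|\nabla\chi_E|)$ consider the affine functional
\[
 \ell(f)=\int(f-\kappa w)\,g\,d|\nabla\chi_E|,\qquad f\in H^1(\Omega).
\]
It is continuous by \eqref{eq:trace}. By
Proposition~\ref{prop:geo}(ii), it vanishes at the limit of every
weakly convergent subsequence of $\mu_k(t)$. Hence
\[
 \eps_k:=\frac{|\ell(\mu_k(t))|}{1+\|\mu_k(t)\|_{H^1}^2}\to0.
\]
Along bounded subsequences this follows from weak compactness, and
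along subsequences whose norms tend to infinity it follows from the
linear growth of $\ell$. Now \eqref{eq:mazur} gives
\[
 |\ell(\mu(t))|\le\liminf_{j\to\infty}\Big(\sup_{k\ge j}\eps_k\Big)
 \sum_{k\ge j}\lambda_{jk}\big(1+\|\mu_k(t)\|_{H^1}^2\big)=0.
\]
As $g$ is arbitrary, $\mu(t)=\kappa w$ almost everywhere on
$\partial^*E$. This is \eqref{eq:gt}.

Finally, \eqref{eq:gt} and \eqref{eq:gauss} show that for almost every
$t$ and all $\varphi\in C^\infty_{0,\sigma}(\Omega)$,
\[
 \kappa\int_\Omega H(t)\cdot\varphi\,d|\nabla\chi(t)|
 =-\int_\Omega\chi(t)\nabla\mu(t)\cdot\varphi\,dx.
\]
So \eqref{eq:ns} and \eqref{eq:mu} follow from
Proposition~\ref{prop:bulk}.
\end{proof}

\end{document}
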